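\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem*{xque}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}

\title{On topologically trivial deformations of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parusi\'nski and P\u aunescu proved that a Whitney equisingular deformation of a homogeneous surface in $\C^3$ has Whitney equisingular tangent cones. We show that topological triviality suffices. This follows from a criterion for Whitney regularity at the vertex, valid for cones of any dimension and codimension. We also extend the conclusion on tangent cones to isolated singularities, to hypersurfaces with one-dimensional singular locus and to all hypersurfaces in $\C^4$, and we show that it fails in general.
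\end{abstract}

\maketitle

\section{Introduction}

In \cite{PP}, Adam Parusi\'nski and Lauren\c tiu P\u aunescu completed the proof of a statement of Teissier \cite{Te90} on deformations of homogeneous surfaces. Let $X=\{f(x,y)=0\}$, with $x\in\C^3$, $y\in\C^p$ and $f(x,0)$ homogeneous, and let $Y=\{x=0\}$. Their main theorem says that if $(X_\reg,X_\sing\setminus Y,Y)$ is a Whitney stratification, then so is the corresponding partition of the normal cone $C_{X,Y}$. This is the obstruction that prevents the cone over a certain line arrangement from being deformed to a singularity defined over $\Q$. We weaken the hypothesis of this theorem and enlarge its range.

First, it is enough to assume that the deformation is ambient topologically trivial (Corollary \ref{cor:surf}). Behind this is a result that holds in every dimension and codimension, Theorem \ref{thm:main}. Consider a stratified deformation of a cone that is Whitney equisingular away from $Y$. Then it satisfies Whitney's conditions along $Y$ if and only if it is topologically trivial as a stratified family. It even suffices that the strata of a nearby fibre have no compactly supported cohomology modulo $2$. In particular, a topologically trivial family of isolated singularities whose special fibre is a cone is Whitney equisingular, whatever its codimension. An example in Section \ref{sec:example} shows that no other characteristic will do. The proofs are in Section \ref{sec:proof}.

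Second, we prove in Section \ref{sec:cones} that the whole deformation to the normal cone is then Whitney equisingular in three cases: isolated singularities of any codimension, hypersurfaces of any dimension with one-dimensional singular locus, and arbitrary hypersurfaces in $\C^4$. Some restriction is necessary. We give Whitney equisingular deformations of a two-dimensional cone in $\C^4$, and of a homogeneous hypersurface in $\C^9$, whose tangent cones are not equisingular. Two cases that we could not decide are stated at the end.

For isolated hypersurface singularities Theorem \ref{thm:main} follows from the theorem of Gabrielov and Kushnirenko \cite{GK} that $\mu$-constant deformations of homogeneous polynomials are equimultiple. Equimultiplicity was later proved for quasihomogeneous polynomials \cite{Gr,OS}, for homogeneous line singularities \cite{Ey}, and for all $\mu$-constant families \cite{FP}. These results concern hypersurfaces. Without homogeneity, topological triviality does not imply Whitney's conditions \cite{BS75}, and equisingularity does not control the tangent cones \cite{FdB,GSS}. The deformation of a single germ to its tangent cone is studied in \cite{GF}.

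Our proof uses the Fourier transform to control the monodromy of vanishing cycles, as in Brylinski \cite{Br}. Playing the irreducibility of a monodromy against a splitting of critical points is an idea that goes back to the non-splitting theorem of Gabrielov, Lazzeri and L\^e (see \cite{Le73b}). Huh \cite{Huh} used a related argument to recognize cones among projective hypersurfaces.

\medskip
\noindent\textbf{Notation.} Analytic sets are reduced, and germs are replaced by small representatives. Stratifications are finite and complex analytic; we pass to connected components of strata without comment. The fibre of a set $Z$ over $y$ is $Z_y$. We write $\F=\F_2$, and $\F_S$ for the constant sheaf on $S$ extended by zero. In inequalities, $C$ denotes a positive constant.

\section{Pinkham's example}\label{sec:example}

Let $Y=\{0\}\times\C^p\subset\C^n\times\C^p$. By a \emph{deformation of a cone} we mean a nowhere dense analytic germ $X\supset Y$, with a Whitney stratification $\cS$ of $X\setminus Y$, such that for each $S\in\cS$:
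\begin{enumerate}[label=(A\arabic*)]
\item the projection $S\to Y$ is a submersion;
\item $S_0$ is the germ of a $\C^*$-invariant subset of $\C^n$.
\end{enumerate}
Nothing is required at the points of $Y$. The families of \cite{PP} are of this kind. So is any \emph{family of isolated singularities} with $X_0$ a cone; by this we mean that $X\setminus Y$ is smooth and submersive over $Y$, and that $\cS$ is the set of its components.

The following classical smoothing \cite{Pi} explains the role of the prime $2$.

\begin{example}\label{ex:pinkham}
Let $X=\{vv^{T};\,v\in\C^3\}$ be the cone of symmetric $3\times3$ matrices of rank at most one. Let $y$ be the trace, $\C^5$ its kernel, and $Y$ the line spanned by $\operatorname{diag}(1,0,0)$. This is a family of isolated singularities, and $X_0$ is the cone over the rational normal quartic. For $y\neq0$ the fibre $\{v\cdot v=y\}/\pm1$ is smooth and retracts onto the real projective plane. So it is acyclic over every field of characteristic different from $2$. Yet the multiplicity drops from $4$ to $1$, and Whitney's conditions fail along $Y$.
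\end{example}

\section{Proof of Whitney regularity at the vertex}\label{sec:proof}

\subsection{Polar sets}
Let $T=\{0\}\times\C^r\subset\C^m\times\C^r$, with coordinates $(u,\tau)$ and dual coordinates $(\xi,\eta)$. Let $W\supset T$ be a nowhere dense analytic germ. Let $\cS$ be a Whitney stratification of $W\setminus T$ whose strata are submersive over $T$. For $S\in\cS$ put
\begin{gather*}
E^\circ=\{(u,\tau,[u],[\xi]);\ (u,\tau)\in S,\ \xi|_{T_uS_\tau}=0\}\subset W\times\proj^{m-1}\times\check\proj^{m-1},\\
E=\overline{E^\circ},\qquad D=E\cap\{u=0\}.
\end{gather*}
Then $E$ has pure dimension $m+r-1$, and $D$ is a divisor in $E$. We recall a theorem of Teissier.

\begin{theorem}[{\cite[Ch.~V, Th\'eor\`eme 1.2]{Te82}}]\label{thm:teissier}
Suppose $T\subset\overline S$. The following are equivalent near the origin: the pair $(S,T)$ satisfies Whitney's conditions; the polar multiplicities of $\overline S$ are constant along $T$; the covectors conormal to $S$ satisfy
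\begin{equation}\label{eq:w}
|\eta|\le C|u||\xi|.
\end{equation}
These conditions imply $\dim D_0\le m-2$.
\end{theorem}

The conditions hold outside a nowhere dense analytic subset of $T$. We need a variant of the theorem in which regularity is tested over a single curve. For a flag $0=L_0\subset L_1\subset\dots\subset L_m=\C^m$ put
$$
\Pi_k(S)=\{(u,\tau)\in S;\ u\in L_k,\ T_uS_\tau+L_{k-1}\ne\C^m\},\qquad 1\le k\le m.
$$
Thus $\Pi_m(S)$ is the fibrewise critical locus of a linear form with kernel $L_{m-1}$.

\begin{lemma}\label{lem:polar}
\begin{enumerate}[label=\roman*)]
\item If $\cS\cup\{T\}$ is a Whitney stratification, then for almost every flag all the sets $\Pi_k(S)$ are empty near the origin.
\item Let $\gamma\subset T$ be a smooth curve through $0$ such that $\cS\cup\{T\}$ is a Whitney stratification near each point of $\gamma\setminus\{0\}$. Suppose that for almost every flag all the sets $\Pi_k(S)\cap(\C^m\times\gamma)$ are empty near the origin. Then $\cS\cup\{T\}$ is a Whitney stratification near the origin.
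\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q_k=\proj L_k\times\proj L_{k-1}^\perp$, so that $\Pi_k(S)$ is the projection of $E^\circ\cap Q_k$. The orbits of $GL_m$ on $\proj^{m-1}\times\check\proj^{m-1}$ are $\{\xi\cdot u=0\}$ and its complement, and $Q_k$ has codimension $m-1$ in each of them. By Kleiman's transversality theorem, intersection with $Q_k$ lowers the dimension of a given analytic set by at least $m-1$, for almost every flag. Under the hypothesis of \emph{i)} this gives $D_0\cap Q_k=\emptyset$, which proves \emph{i)}.

For \emph{ii)}, fix $S$ and let $c$ be its codimension. Choose $\tau_j\to0$ in $\gamma\setminus\{0\}$. Take a flag as in the hypothesis such that, for all $j$ and $k$,
\begin{equation}\label{eq:generic}
D_{\tau_j}\cap Q_k=\emptyset,\qquad \dim\big((E\setminus E^\circ)\cap Q_k\big)<r .
\end{equation}

We claim that $0\notin\overline{\Pi_k(S)}$. Since $\Pi_k(S)\subset\Pi_c(S)$ for $k\le c$, we may assume $k\ge c$. The map $L_{k-1}\to\C^m/T_uS_\tau$ fails to be onto in codimension at most $k-c$. Hence every component of $\Pi_k(S)$ has dimension at least $r$. By Whitney's condition (a), the union of the $\Pi_k(S')$, $S'\in\cS$, is closed in $W\setminus T$. So the part of the analytic set $\overline{\Pi_k(S)}$ over $\gamma$ lies in $\{u=0\}$. If this analytic set contained the origin, it would be finite and surjective over $T$, and would contain $(0,\tau_j)$ for large $j$. This contradicts \eqref{eq:generic}.

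Thus $E\cap Q_k\subset E\setminus E^\circ$ over a neighbourhood of the origin. But $E\cap Q_k$ has dimension at least $r$ at each of its points, so it is empty by \eqref{eq:generic}. The classes of the $Q_k$ are all the monomials of degree $m-1$ in the two hyperplane classes. Hence every subvariety of dimension at least $m-1$ meets some $Q_k$, and we get $\dim D_0\le m-2$. Therefore every component of $D$ dominates $T$, and in particular $T\subset\overline S$.

On $E^\circ$ the component $\eta$ of a conormal covector is determined by $\xi$. In the standard charts of $E$, \eqref{eq:w} says that the holomorphic functions $\eta_a/(u_i\xi_j)$ on $E^\circ$ are bounded. They are locally bounded off $D$, by condition (a) and the submersion hypothesis. They are also locally bounded near the points of $D$ lying over generic points of $T$. What remains has codimension at least two in $E$. So these functions extend holomorphically to the normalization of $E$, and \eqref{eq:w} holds.
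\end{proof}

\subsection{Main Theorem}

\begin{mainthm}\label{thm:main}
Let $(X,\cS)$ be a deformation of a cone in $\C^n\times\C^p$. The following are equivalent:
\begin{enumerate}[label=\roman*)]
\item $\cS\cup\{Y\}$ is a Whitney stratification of $X$;
\item there is a germ of homeomorphism $X_0\times Y\to X$ over $Y$ that sends $S_0\times Y$ onto $S$ for each $S\in\cS$;
\item for almost every line $\gamma\subset Y$ through the origin,
$$H^*_c(S_y\cap B;\F_2)=0\quad\text{for all }S\in\cS,$$
where $B\subset\C^n$ is the closed ball of radius $\varepsilon$, $y\in\gamma$ and $0<|y|\ll\varepsilon\ll1$.
\end{enumerate}
\end{mainthm}

For a family of isolated singularities, \emph{iii)} simply says that $X_y\cap B$ has the homology of a point modulo $2$. Recall also that \emph{i)} implies equimultiplicity along $Y$ \cite{Hi}.

\begin{proof}
Thom's first isotopy lemma gives \emph{i)}$\Rightarrow$\emph{ii)}. The groups in \emph{iii)} form the stalk at the origin of the vanishing cycles $\phi_y(\F_S)$ of the family restricted to $\gamma$. These depend only on the topology of the family, so \emph{ii)}$\Rightarrow$\emph{iii)}.

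Assume \emph{iii)}. Choose $\gamma$ as in \emph{iii)} and such that $\cS\cup\{Y\}$ is Whitney near each point of $\gamma\setminus\{0\}$. The restriction of $X$ to $\gamma$ is a deformation of a cone. If it satisfies \emph{i)}, then so does $X$, by the two parts of Lemma \ref{lem:polar}. So we assume $p=1$.

We argue by induction on $n$ and, for fixed $n$, on the number of strata. There is nothing to prove if $\cS$ is empty. Let $S$ be a stratum of maximal dimension $e+1$. By \emph{iii)}, $S_y$ is not a nonempty finite set, so $e\ge1$. By induction, $X'=X\setminus S$ satisfies \emph{i)}.

\medskip\noindent{\bf Step 1.}
Let $\cG$ be the intersection complex of $\overline S$ with coefficients in $\F$, normalized so that $\cG|_S=\F[e]$. Thus $\cG[1]$ is perverse. Let $\cG_y$ be its restriction to the fibre over $y$. We show that $\phi_y\cG=0$ and that $\cG_0$ is the intersection complex of the cone $\overline{S_0}$.

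Let $j$ be the inclusion of the complement of $Y$, and put $\cG'=j_!j^*\cG$. We have $\phi_y\F_S=0$, by (A1) away from the origin and by \emph{iii)} at the origin. The complex $\cG'|_{X'}$ is constructible for a Whitney stratification of $X'$ on whose strata $y$ is a submersion. So it has no vanishing cycles either, and hence $\phi_y\cG'=0$.

The functor $\phi_y[-1]$ is exact for the perverse $t$-structure \cite[\S10.3]{KS}, and $\cG[1]$ is a quotient of ${}^pH^0(\cG'[1])$. Therefore $\phi_y\cG=0$, and then also $\phi_y(\cG|_Y)=0$. So the stalk of $\cG$ at the origin is isomorphic to its stalk at a generic point of $Y$, which lies in negative degrees.

Now $\cG_0$ coincides with the nearby cycles $\psi_y\cG$, so it is perverse and self-dual. By the vanishing just shown it has no nonzero quotient supported at the origin, and by duality no such subobject. Away from the origin it is the intersection complex of $\overline{S_0}$, by transversality. This proves the claim.

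\medskip\noindent{\bf Step 2.}
Let $U$ be the set of nonzero linear forms on $\C^n$ whose kernel is transverse to the strata of $X_0\setminus\{0\}$, and is not a limit at the origin of hyperplanes tangent to fibres of strata of $X'\setminus Y$. By (A2), and Theorem \ref{thm:teissier} applied to $X'$, it is a nonempty Zariski open cone. Extend $\cG_0$ to $\C^n$ by homogeneity. The groups
$$\Phi_\ell=H^0(\C^n,\ell^{-1}(1);\cG_0),\qquad \ell\in U,$$
form a local system $\Phi$ on $U$. It has two properties:
\begin{enumerate}[label=(\alph*)]
\item its monodromy along the circles $\theta\mapsto e^{i\theta}\ell$ is trivial;
\item there is no nonzero morphism $\Phi\to\F_U$.
\end{enumerate}
The first holds because an intersection complex of a cone is equivariant under $\C^*$.

For the second we use the Fourier--Sato transform \cite[\S3.7, \S10.3]{KS}. Up to a shift, it is an equivalence between conic perverse sheaves on $\C^n$ and on its dual, and it takes the skyscraper sheaf at the origin to the constant sheaf. The restriction to $U$ of the transform of $\cG_0$ is $\Phi$, up to a shift and the sign of $\ell$. By Step 1, $\cG_0$ is a direct sum of simple perverse sheaves, none of them a skyscraper. So its transform is a direct sum of nonconstant simple perverse sheaves. Each of these restricts on $U$ to zero or to a nontrivial simple local system. This gives (b).

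\medskip\noindent{\bf Step 3.}
We transport $\Phi$ to a nearby fibre. Fix a small ball $B$, and a connected relatively compact open set $U'\subset U$ such that $\pi_1(U')\to\pi_1(U)$ is onto. For $\ell\in U$ the hyperplane $\ker\ell$ is transverse to the strata of $X_0\cap\partial B$, by homogeneity. Hence there is a closed disc $\Delta$ centred at $0$ such that, for all $\ell\in U'$ and all small $y$:
\begin{itemize}
\item $\ell$ is a submersion on the strata of $X_y\cap\partial B$ over a neighbourhood of $\Delta$;
\item the critical points of $\ell$ on the strata of $(X_y\setminus\{0\})\cap B$ lie in a much smaller ball, which $\ell$ maps into the interior of $\Delta$.
\end{itemize}
By the definition of $U$, all these critical points belong to $S_y$.

If $\cF$ is $\cG$ or one of the sheaves $\F_{S'}$, $S'\in\cS$, then
\begin{equation}\label{eq:tube}
R\Gamma(B,\cF_y)\simeq R\Gamma(B\cap\ell^{-1}(\Delta),\cF_y).
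\end{equation}
Indeed, the relative cohomology is independent of $y$ by the isotopy lemma, and it vanishes for $y=0$ by homogeneity. Put
$$\Phi^y_{\ell,c}=H^0(B,B\cap\ell^{-1}(c);\cG_y),\qquad c\in\Delta .$$
For $c\in\partial\Delta$ these groups form a local system in $(y,\ell,c)$, including $y=0$. This follows from $\phi_y\cG=0$ for the cohomology of $B$, and from the isotopy lemma for that of $B\cap\ell^{-1}(c)$. For $y=0$ we have $\Phi^0_{\ell,c}=\Phi_{\ell/c}$. In particular, by (a), the monodromy of $\Phi^y_{\ell,c}$ is trivial when $c$ runs along $\partial\Delta$.

\medskip\noindent{\bf Step 4.}
We show that no $\ell\in U'$ has a critical point on $S_y\cap B$. Suppose the contrary, for some small $y\ne0$. Consider the closure in $B\times U'$ of the set of pairs $(x,\ell)$ with $x$ critical for $\ell|_{S_y}$. It is analytic of pure dimension $n$ and stays away from $\partial B$. So it is a finite branched covering of $U'$, of some degree $\nu>0$.

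Outside a proper analytic subset of $U'$, the form $\ell$ therefore has $\nu$ nondegenerate critical points $x_1(\ell),\dots,x_\nu(\ell)\in S_y$. The differential of the function $v_i(\ell)=\ell(x_i(\ell))$ is $x_i(\ell)$. Hence, on the complement $U''$ of a larger proper analytic subset, the critical values $v_1,\dots,v_\nu$ are distinct and different from $v_0=0$.

Fix $\ell\in U''$. The groups $\Phi^y_{\ell,c}$ form a local system on $\Delta\setminus\{v_0,\dots,v_\nu\}$. Choose $c\in\partial\Delta$ and a distinguished system of paths from $c$ to small discs around the $v_i$. Let $V_i$ be the relative cohomology in degree $0$ of the part of $B$ over the $i$th small disc, modulo the fibre over the end of the path. Restriction to the part over the $i$th path and disc gives a map $p_i\colon\Phi^y_{\ell,c}\to V_i$. By \eqref{eq:tube} and excision,
$$(p_0,\dots,p_\nu)\colon\Phi^y_{\ell,c}\longrightarrow V_0\oplus\dots\oplus V_\nu$$
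is an isomorphism. For $i\ge1$ the critical point is nondegenerate and $\cG_y=\F[e]$ near it, so $V_i=\F$.

Let $M_i$ be the monodromy of the loop around $v_i$. It fixes $\ker p_i$ pointwise, because such a class comes from the cohomology relative to the whole part over the $i$th path and disc. Number the loops, for the moment, so that $\partial\Delta$ has monodromy $M_\nu\cdots M_0$. By Step 3,
$$0=M_\nu\cdots M_0-1=\sum_i M_\nu\cdots M_{i+1}(M_i-1).$$
On $\bigcap_{j\ne i}\ker p_j$ only the $i$th term survives, so $M_i=1$ on this subspace. As it is a complement to $\ker p_i$, we get $M_i=1$ for every $i$.

So the local system on $\Delta\setminus\{v_0,\dots,v_\nu\}$ is constant, and the maps $p_1,\dots,p_\nu$ to $\F$ do not depend on the paths. They vary continuously with $\ell$. A loop in $U''$ can only permute them, because \emph{a one-dimensional vector space over $\F_2$ has no nontrivial automorphism}. Hence $p_1+\dots+p_\nu$ is a nonzero morphism from the local system $\ell\mapsto\Phi^y_{\ell,c}\simeq\Phi_{\ell/c}$ on $U''$ to the constant sheaf $\F$. Since $\pi_1(U'')\to\pi_1(U)$ is onto, this contradicts (b).

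\medskip\noindent{\bf Step 5.}
Let $\ell\in U$ and $H=\ker\ell$. We may choose $U'$ to contain $\ell$. By Step 4, $\ell$ has no critical point on any stratum of $(X_y\setminus\{0\})\cap B$, for $y$ small. So $X\cap(H\times Y)$ is a deformation of a cone in $H\times Y$.

For $S'\in\cS$, the direct image of $\F_{S'_y}|_B$ by $\ell$ is locally constant on $\Delta\setminus\{0\}$. Its cohomology on $\Delta$ is therefore its stalk at $0$. By \eqref{eq:tube},
$$H^*_c(S'_y\cap B\cap H;\F)\simeq H^*_c(S'_y\cap B;\F)=0.$$
By induction on $n$ the slice satisfies \emph{i)}. By Lemma \ref{lem:polar}\,\emph{i)}, its sets $\Pi_k$ are empty for almost every flag in $H$.

Complete such a flag by $L_n=\C^n$. Then $\Pi_n(S')$ is empty by Step 4. For $k<n$, $\Pi_k(S')$ equals the corresponding set for the slice, since $H$ is transverse to $S'_y$. By Fubini's theorem all the $\Pi_k(S')$ are empty for almost every flag in $\C^n$. Lemma \ref{lem:polar}\,\emph{ii)}, with $\gamma=Y$, now gives \emph{i)}.
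\end{proof}

\subsection{Surfaces in $\C^3$}
In the setting of \cite{PP} the regularity away from $Y$ is automatic.

\begin{corollary}\label{cor:surf}
Let $X=\{f(x,y)=0\}\supset Y$, $x\in\C^3$, with $f(x,0)$ reduced and homogeneous. Suppose that there is a germ of homeomorphism $h$ of $\C^3\times\C^p$ that commutes with the projection to $\C^p$, preserves $Y$, and sends $X_0\times Y$ onto $X$. Then $(X_\reg\setminus Y,X_\sing\setminus Y,Y)$ is a Whitney stratification. Hence all the conclusions of the Main Theorem of \cite{PP} hold.
\end{corollary}

\begin{proof}
We may assume that $h$ is the identity over $y=0$. The germs $f_y=f(\cdot,y)$ are reduced for small $y$. Let $\Sigma$ be the union of the singular loci of the $X_y$. The homotopy type of the Milnor fibre of a reduced germ is an ambient topological invariant \cite{Le73a}, and this fibre is contractible only at smooth points \cite{AC}. Hence $\Sigma=h(\Sigma_0\times Y)$.

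Let $\lambda$ be a line of $\Sigma_0$, with coordinate $x_3$ say. The set $\Sigma^\lambda=h(\lambda\times Y)$ is the closure of a connected component of $\Sigma\setminus Y$, so it is analytic. The map $(x_3,y)\colon\Sigma^\lambda\to\C\times Y$ is finite. Its degree is the winding number of $x_3$ along the image by $h(\cdot,y)$ of a circle in $\lambda$, which is one by continuity. So $\Sigma^\lambda$ is smooth and submersive over $Y$.

Let $\mu_\lambda$ be the transversal Milnor number of $X_0$ along $\lambda$. At every point $z\in\Sigma^\lambda_y\setminus\{0\}$ the Milnor fibre $F_z$ of $f_y$ has Euler characteristic $1-\mu_\lambda$. So $\mu_\lambda$ is also the generic transversal Milnor number along $\Sigma^\lambda_y$. Let $H$ be a generic plane through $z$, and $\Gamma$ the corresponding relative polar curve of $f_y$. Conservation of the Milnor number and L\^e's attaching theorem (see \cite{Ma}) give
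$$\mu(f_y|_H)=\mu_\lambda+(\Gamma\cdot H)_z,\qquad \chi(F_z)=1-\mu(f_y|_H)+(\Gamma\cdot X_y)_z .$$
Since $z$ is critical for $f_y$, we have $(\Gamma\cdot X_y)_z>(\Gamma\cdot H)_z$ unless $\Gamma$ is empty. So $\Gamma$ is empty and $\mu(f_y|_H)=\mu_\lambda$.

By semicontinuity, the sections parallel to $H$ form a $\mu$-constant family of plane curves along $\Sigma^\lambda$ near $z$. Such a family is Whitney equisingular \cite{Te73}. Thus $\Sigma\setminus Y=X_\sing\setminus Y$, and $X$ is a deformation of a cone whose strata are preserved by $h$. Theorem \ref{thm:main} applies.
\end{proof}

\section{When are the tangent cones equisingular?}\label{sec:cones}

Let $\fX$ be the closure of $\{(x,y,t);\ t\neq0,\ (tx,y)\in X\}$. This is the deformation of $X$ to its normal cone $C_{X,Y}=\fX\cap\{t=0\}$.

\begin{theorem}\label{thm:cone}
Let $(X,\cS)$ be a deformation of a cone that satisfies the conditions of Theorem \ref{thm:main}. Assume one of the following:
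\begin{enumerate}[label=\roman*)]
\item $X$ is a family of isolated singularities;
\item $X$ is a hypersurface and $\dim (X_0)_\sing\le1$;
\item $X$ is a hypersurface and $n\le4$.
\end{enumerate}
Then $\fX$ has a Whitney stratification with $\{x=0\}$ as a stratum, all of whose strata are submersive over the space of $(y,t)$. In particular $C_{X,Y}$ has a Whitney stratification with $Y$ as a stratum, and the tangent cones of the $X_y$ form a topologically trivial family.
\end{theorem}

\begin{proof}
{\bf Step 1.}
Fix $q\in\proj X_0$, say $q=[0:\dots:0:1]$. The slice $\tilde X=\fX\cap\{x_n=1\}$ is the strict transform of $X$ in the chart $x=t(u,1)$, $u\in\C^{n-1}$, of the blowing-up of $Y$. Let $T$ be the space of $\tau=(y,t)$, and $\gamma=\{y=0\}\subset T$. In Steps 1--3 we show that, near the origin, $\tilde X$ has a Whitney stratification with strata submersive over $T$. By (A1) and (A2) we know the following.
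\begin{itemize}
\item[$(*)$] Near any point with $y=0$ and $t\ne0$, $\cS$ induces such a stratification, and its restriction over $\gamma$ is independent of $t$.
\end{itemize}

For $S\in\cS$ let $\tilde S$ be the strict transform of $\overline S$. By Hironaka's theorem \cite{Hi}, its exceptional divisor is equidimensional over $Y$. So $\tilde S\cap\{y=0\}$ has no component in $\{t=0\}$, and it is the product of $\proj\overline{S_0}$ with the $t$-axis.

Now let $S$ be the stratum with $q\in\proj S_0$. Choose a linear projection $w$ of $\C^{n-1}$ that gives local coordinates on $\proj S_0$ at $q$. The map $(w,\tau)$ is finite on $\tilde S$. A point $(0,0,t)$ with $t\neq0$ has a single preimage, at which the map is a local isomorphism by $(*)$. So the map has degree one, and $\tilde S$ is smooth and submersive over $T$. This settles case \emph{i)}.

In the other cases, $\tilde S\cap\{w=0\}$ is a section over $T$. After a translation in $u$ that is trivial over $\gamma$, this section is $\{u=0\}$. The stratification in $(*)$ remains Whitney if we add the section as a stratum.

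By (A1) and (A2) we may choose the reduced equation $f$ of $X$ so that $f(x,0)$ is reduced and homogeneous, of degree $d$ say. By equimultiplicity, $g=t^{-d}f$ is holomorphic in the chart. We have $\tilde X=\{g(u,\tau)=0\}$, and $g(u,0,t)=g_0(u)$ is independent of $t$.

\medskip\noindent{\bf Step 2.}
In case \emph{ii)}, which covers $n\le3$, we may assume that $g_0$ has an isolated singularity at $0$. By $(*)$, near $(0,0,t)$ with $t\ne0$ the singular locus of $\tilde X$ is the section, and $\tilde X$ is Whitney regular along it. By \cite{BS76}, the sequence $\mu^*(g(\cdot,\tau),0)$ is constant near $\tau=(0,t)$. So its generic value is $\mu^*(g_0)$, which is also its value at $\tau=0$. By semicontinuity it is constant near $\tau=0$. Hence the fibres have no other singular point, and Whitney's conditions hold along the section \cite{Te73}.

\medskip\noindent{\bf Step 3.}
Suppose $n=4$, so that $u\in\C^3$. Choose nonzero $t_j\to0$. By Lemma \ref{lem:polar}\,\emph{i)} we can choose the coordinate $u_3$ so that, near each $(0,0,t_j)$, the map $(u_3,\tau)$ is a submersion on the strata off the section. By $(*)$ the same holds at all points $(u,0,t)\in\tilde X$ with $u\ne0$ small and $t\ne0$. Near each of these points, the plane curves $\{(u_3,\tau)=\mathrm{const}\}$ form a Whitney equisingular, hence $\mu$-constant, family. So the set
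$$K=\{\partial g/\partial u_1=\partial g/\partial u_2=0\}$$
is contained in $\tilde X$ near each of them.

The curve $g_0=u_3=0$ is reduced. So $K$ is finite over the space of $(u_3,\tau)$, and it is empty or of pure dimension $\dim T+1$. Let $\Gamma$ be the union of its components not contained in $\tilde X$. We have just seen that $\Gamma\cap\tilde X$ contains no point $(u,0,t)$ with $u\ne0$, $t\ne0$. Nor does it contain a point $(u,0,0)$ with $u\ne0$. Indeed, $\Gamma$ is open over the space of $(u_3,\tau)$, and $K\cap\{y=0\}$ is a product with the $t$-axis. So $\Gamma$ would also contain $(u,0,t)$ for small $t$.

Thus $\Gamma\cap\tilde X$ is finite over $T$. Each of its components has dimension $\dim T$, so it dominates $T$ and contains $(0,0,t_j)$ for large $j$. Near this point the component lies in the section, so it equals the section.

Therefore $K\subset\tilde X$ near every point of $\tilde X$ off the section. In other words, all the nearby critical points of the plane sections of $g$ lie on the zero level. By the non-splitting theorem \cite{Le73b}, each plane section then has at most one such point. So, off the section, $K\cap\tilde X$ is locally a graph over $(u_3,\tau)$ along which $\mu$ is constant. It follows that the regular and singular parts of $\tilde X\setminus\{u=0\}$ form a Whitney stratification with strata submersive over $T$.

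We apply Lemma \ref{lem:polar}\,\emph{ii)} to this stratification. Near the points of $\gamma\setminus\{0\}$, its strata have the same closures as unions of strata of $\cS$. So they are Whitney regular along the section there, by $(*)$. Over $\gamma$ the sets $\Pi_k$ are products with the $t$-axis, so they are empty near the origin by Lemma \ref{lem:polar}\,\emph{i)} applied at $(0,t_1)$. Hence Whitney's conditions hold along the section.

\medskip\noindent{\bf Step 4.}
The set $\fX$ is invariant under the action $s\cdot(x,y,t)=(sx,y,t/s)$ of $\C^*$. Near a point $(x,0,0)$ with $x\ne0$ it is a product of $\tilde X$ with an orbit. So there it has a Whitney stratification with strata submersive over $T$.

The canonical Whitney stratification of $\fX\setminus\{x=0\}$ is coarser than any other \cite[Ch.~VI]{Te82}. Hence it has the same property, and it is invariant under the action. By compactness its conormal covectors $\xi\,dx+\eta\,dy+\theta\,dt$ satisfy $|\eta|+|\theta|\le C|\xi|$ for $|x|=1$ and $(y,t)$ small. The action turns this into
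$$|\eta|\le C|x||\xi|,\qquad|\theta|\le C|x|^2|\xi| .$$
This gives \eqref{eq:w} along $\{x=0\}$.

The slice $t=0$ is transverse to the strata, so it inherits a Whitney stratification. Its fibres are the tangent cones of the $X_y$, by Step 1 in case \emph{i)} and by equimultiplicity for hypersurfaces.
\end{proof}

\subsection{Examples of deformations whose tangent cones are not equisingular}
The theorem of \cite{PP} fails already for surfaces in $\C^4$.

\begin{example}
Let $X=X'\cup X''\subset\C^4\times\C$, where
$$X'=\{x_3=x_4=0\},\qquad X''=\{x_1x_3=x_2(x_2-yx_1),\ x_4=yx_1x_2\}.$$
In the coordinates $x_1$, $x_2$, $x_3+yx_2$, $x_4-yx_1x_2$, $y$, the set $X''$ is the product of a quadric cone with $Y$. The intersection $X'\cap X''$ is the plane $A=\{x_2=x_3=x_4=0\}$. Both $X'$ and $X''$ are smooth along $A\setminus Y$. So $(X'\setminus A,X''\setminus A,A\setminus Y,Y)$ is a Whitney stratification, and (A1) and (A2) hold.

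The tangent cone of $X_y$ is the union of a plane and a quadric cone,
$$x_4=x_3\big(x_1x_3-x_2(x_2-yx_1)\big)=0.$$
The two components meet in two lines for $y\ne0$, and in one line for $y=0$. So the tangent cones are not homeomorphic.
\end{example}

The same collision can be produced inside a hypersurface.

\begin{example}
Let $G=(\alpha\cdot v)(\beta\cdot v)$, with $\alpha,\beta,v\in\C^3$, and $W=G^{-1}(0)\subset\C^9$. On $\{v\ne0\}$, stratify $W$ as a normal crossing divisor. Stratify $\{v=0\}$ by the five orbits of $GL_3\times(\C^*)^2$ acting on $(\alpha,\beta)$. Whitney's conditions hold generically on each orbit, hence everywhere.

Every covector $(\alpha^*,\beta^*,v^*)$ conormal to a stratum other than the origin satisfies $\alpha^*\wedge\beta^*=0$. Indeed, on $\{v\neq0\}$ both $\alpha^*$ and $\beta^*$ are multiples of $v$. On $\{v=0\}$ we use that a covector conormal to a nonzero orbit of $3\times2$ matrices has rank at most one.

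This condition defines a cone of codimension two, which a generic plane meets only at $0$. So in generic linear coordinates $(z,a,b)\in\C^7\times\C^2$, these covectors $\zeta\,dz+\kappa\,da+\kappa'db$ satisfy
\begin{equation}\label{eq:defect}
|\kappa|+|\kappa'|\le C|\zeta| .
\end{equation}
By genericity we also have $G(0,1,0)\ne0$, and neither factor of $G$ vanishes identically on $\{a=b=0\}$. For $x=(w,x_1,x_2)\in\C^7\times\C^2$ put
$$\Psi(x,y)=\big(x_1w,\ x_2(x_2-yx_1),\ yx_1^2x_2\big),\qquad f=G\circ\Psi,\qquad X=f^{-1}(0).$$
The polynomial $f(x,0)$ is homogeneous of degree $8$.

\emph{The family is Whitney equisingular.} On $X\cap\{x_2\ne0\}$ we have $x_1\ne0$ and $\Psi\ne0$. By \eqref{eq:defect}, $\Psi(\cdot,y)$ is transverse there to the strata of $W$. So their preimages $S$ form a Whitney stratification of $X\cap\{x_2\neq0\}$ satisfying (A1) and (A2), and $f(x,0)$ is reduced. The covectors $\xi\,dx+\eta\,dy$ conormal to $S$ satisfy
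$$|\eta|=|-\kappa x_1x_2+\kappa'x_1^2x_2|\le C|x_2||x_1\zeta|\le C|x_2||\xi| .$$
So \eqref{eq:w} holds along every line $\{q\}\times\C$ with $q\in\{x_2=0\}$. By Theorem \ref{thm:teissier}, the polar multiplicities of $\overline S$ at $(q,y)$ do not depend on $y$. They equal those of the transverse slice $\overline{S_0}$ at $q$, so they are also invariant under scaling of $q$.

The set $X\cap\{x_2=0\}$ is the product of the cone $\{G(x_1w,0,0)=0\}$ with the $y$-axis. Choose a conical Whitney stratification of this cone, with the origin as a stratum, on whose strata all these multiplicities are constant. By Theorem \ref{thm:teissier} again, the products of its strata with the $y$-axis complete the strata $S$ to a Whitney stratification of $X$, with $Y$ as a stratum.

\emph{The normal cone is not Whitney equisingular.} Its equation is
$$G\big(x_1w,\ x_2(x_2-yx_1),\ 0\big)=0.$$
On $\{x_1\ne0\}$ each of the two factors has multiplicity at most $2$. By \eqref{eq:defect}, it has multiplicity $2$ exactly over the singular locus of the corresponding quadric. These two singular loci meet only at the origin of $\C^9$. So on $\{x_1\neq0\}$ the points of multiplicity $4$ form the set
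$$\{w=0,\ x_2(x_2-yx_1)=0\}.$$
By \cite{Hi}, in any Whitney stratification of $C_{X,Y}$ this set is a union of strata there. So is its singular locus, the $x_1$-axis. This axis lies in $\{y=0\}$ and contains the origin in its closure. Hence $Y$ is not a stratum.
\end{example}

We do not know the answers to the following.

\begin{xque}
Does Theorem \ref{thm:cone} hold for all hypersurfaces in $\C^n$ when $5\le n\le8$? For $n\geq4$, does ambient topological triviality of a deformation of a reduced homogeneous polynomial imply Whitney's conditions for $(X_\reg,Y)$, with no assumption on strata away from $Y$?
\end{xque}

\end{document}
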